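\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newlist{paragraphlist}{enumerate}{1}
\setlist[paragraphlist,1]{leftmargin=*,label={\bfseries\arabic*}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\co{\mathcal{O}}
\def\cc{\mathcal{C}}
\def\bc{\overline{\mathcal{C}}}
\def\ome{\omega}
\def\Ome{\Omega}
\def\Lam{\Lambda}
\def\qed{ Q.E.D.}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sharp Hodge--Riemann inequalities for non-Archimedean analogs of valuations on convex sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alesker recently established the mixed hard Lefschetz theorem and the mixed Hodge--Riemann relations for the algebra of non-Archimedean valuations, with respect to the cone generated by lattices. We strengthen this result in two ways.

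First, in every degree we bound the mixed Hodge--Riemann form from below by an explicit weighted $L^2$-norm, with the best possible constant. In degree $1$ this includes a non-Archimedean counterpart of the local logarithmic Brunn--Minkowski inequality. Second, we determine exactly which tuples in the closure of the cone satisfy the hard Lefschetz theorem and the Hodge--Riemann relations, and we compute the kernel for the remaining tuples.
\end{abstract}

\tableofcontents

\section{Introduction}
\begin{paragraphlist}

\item A K\"ahler package comes with a cone of elements of degree $1$. Products of these elements define isomorphisms (the hard Lefschetz theorem) and positive definite forms (the Hodge--Riemann relations). Once this is known, two questions remain. How positive are the forms, uniformly over the cone? What survives on the boundary of the cone?

For convex bodies and in degree $1$, these questions lead to the logarithmic Brunn--Minkowski inequality and to the equality cases of the Alexandrov--Fenchel inequality. We answer both, in all degrees, for non-Archimedean valuations. The new results are Theorems \ref{T:sharp} and \ref{T:criterion}.

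\item Let $\FF$ be a non-Archimedean local field with ring of integers $\co$ and uniformizer $\pi$. Put $q=|\co/\pi\co|$ and normalize the absolute value by $|\pi|=q^{-1}$. Let $V$ be an $\FF$-vector space of dimension $n$, and let $Gr_i^V$ be its Grassmannian of $i$-dimensional subspaces.

A smooth valuation of degree $i$ assigns a complex Haar measure on $E$ to every $E\in Gr_i^V$, and is fixed by an open subgroup of $GL(V)$. The spaces $Val_i^\infty(V)$ of such valuations go back to Alesker and Bernstein \cite{AB}. Alesker \cite{A1} made their direct sum $Val^\infty(V)$ into a commutative graded algebra with Poincar\'e duality. Juxtaposition of valuations will always mean the product in this algebra.

A lattice $\Lam\subset V$ defines the valuation $V_{\Lam,1}$ of degree $1$ which gives mass $1$ to $\ell\cap\Lam$ on every line $\ell$. Let $\cc(V)$ be the cone of non-empty finite positive combinations of the $V_{\Lam,1}$, where $\Lam$ runs over all lattices.

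\item From now on we fix one lattice $\Lam$. We identify $\phi\in Val_i^\infty(V)$ with the locally constant function on $Gr_i^V$ whose value $\phi(E)$ is the mass of $E\cap\Lam$. For $i=n$ we write $\deg\phi=\phi(V)$.

For subspaces $L,E\subset V$ put
$$s(L,E)=vol_\Lam\big((L\cap\Lam)+(E\cap\Lam)\big),\qquad\mbox{where } vol_\Lam(\Lam)=1.$$
Every $\phi\in Val_i^\infty(V)$ has a unique representation
\begin{equation}\label{E:crofton}
\phi(E)=\int_{Gr_{n-i}^V}s(L,E)\,d\mu_\phi(L),\qquad d\mu_\phi(L)=\hat\phi(L)\,dL,
\end{equation}
where $\hat\phi$ is locally constant and $dL$ is the $GL(\Lam)$-invariant probability measure. We call $\hat\phi$ the Crofton density of $\phi$.

\item In \cite{A2}, Alesker conjectured the mixed hard Lefschetz theorem and the mixed Hodge--Riemann relations for the elements $V_{\Lam,1}$, and proved the non-mixed relations in degree $1$. The conjecture was then settled in \cite{A3}, where the proof is credited to ChatGPT.

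\begin{theorem}[\cite{A3}, Theorem 1.4]\label{T:known}
Let $n=2i+r$ with $i,r\geq0$. Let $\ome_0,\dots,\ome_r\in\cc(V)$ and $\Ome=\ome_1\cdots\ome_r$. Then multiplication by $\Ome$ is an isomorphism $Val_i^\infty(V)\to Val_{n-i}^\infty(V)$, and the Hermitian form
$$Q(\phi)=(-1)^i\deg(\phi\bar\phi\,\Ome)$$
is positive definite on $P=\{\phi\in Val_i^\infty(V)\mid\phi\,\Ome\,\ome_0=0\}$.
\end{theorem}

We use this theorem as an input.

\item We will see in Lemma \ref{L:cone} that $\cc(V)=\{\ome\mid\hat\ome>0\}$. Its closure, with the origin removed, is
$$\bc(V)=\{\ome\in Val_1^\infty(V)\mid\hat\ome\geq0,\ \ome\neq0\}.$$
For $\ome\in\bc(V)$ put
\begin{align*}
S(\ome)&=\{H\in Gr_{n-1}^V\mid\hat\ome(H)>0\},\\
U_i(\ome)&=\{E\in Gr_i^V\mid E\subset H\mbox{ for some }H\in S(\ome)\}.
\end{align*}
These sets are invariant under an open subgroup of $GL(\Lam)$, hence they are compact and open. The following condition on $\ome_0,\dots,\ome_r\in\bc(V)$ will play a central role:
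\begin{equation}\label{E:support}
U_{i-1}(\ome_1)\cap\dots\cap U_{i-1}(\ome_r)\subset U_{i-1}(\ome_0).
\end{equation}
An empty intersection means the whole Grassmannian. The condition is automatic if $\ome_0\in\cc(V)$ or if $i=1$.

\item Our first result is the optimal quantitative form of the Hodge--Riemann relations.

\begin{theorem}\label{T:sharp}
Let $n=2i+r+m$ with $i\geq1$ and $r,m\geq0$. Let $\ome_0,\dots,\ome_r\in\bc(V)$ and $\Ome=\ome_1\cdots\ome_r$. If $m=0$, assume (\ref{E:support}). Then every $\phi\in Val_i^\infty(V)$ with $\phi\,\Ome\,\ome_0^{m+1}=0$ satisfies
\begin{equation}\label{E:main}
(-1)^i\deg(\phi\bar\phi\,\Ome\,\ome_0^m)\ \geq\ \binom{i+m}{i}^{-1}\int_{Gr_{i+r}^V}\frac{|(\phi\,\Ome)(E)|^2}{(\ome_0^i\,\Ome)(E)}\,d\mu_{\ome_0^{i+m}}(E).
\end{equation}
For every $\FF,i,r,m$ the constant is the best possible, even if all $\ome_j$ are required to lie in $\cc(V)$.
\end{theorem}

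The denominator is strictly positive by Lemma \ref{L:positive}. The case $m=0$ is the general mixed one, and there the constant is $1$. Our second result shows that the hypothesis (\ref{E:support}) is necessary in that case, and describes what happens on the boundary of the cone.

\begin{theorem}\label{T:criterion}
Let $n=2i+r$ with $i\geq1$ and $r\geq0$. Let $\ome_0,\dots,\ome_r\in\bc(V)$, and define $\Ome,Q,P$ as in Theorem \ref{T:known}.
\begin{enumerate}
\item The kernel of multiplication by $\Ome$ on $Val_i^\infty(V)$ consists of the valuations vanishing on $U_i(\ome_1)\cap\dots\cap U_i(\ome_r)$. This multiplication is an isomorphism onto $Val_{n-i}^\infty(V)$ if and only if $U_i(\ome_j)=Gr_i^V$ for all $j\geq1$.
\item $Q\geq0$ on $P$ if and only if (\ref{E:support}) holds. In that case $\phi\in P$ satisfies $Q(\phi)=0$ if and only if $\phi\,\Ome=0$.
\item $Q$ is positive definite on $P$ if and only if $U_i(\ome_j)=Gr_i^V$ for all $j\geq1$ and $U_{i-1}(\ome_0)=Gr_{i-1}^V$.
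\end{enumerate}
\end{theorem}

For example, $U_i(\ome)=Gr_i^V$ as soon as $S(\ome)$ contains all hyperplanes through one subspace of codimension $i+1$. Thus for $i<n-1$ the set $S(\ome)$ can have arbitrarily small measure.

\item For $r=0$, Theorem \ref{T:sharp} says that for every $\ome\in\bc(V)$ and $1\leq i<n/2$
$$\phi\,\ome^{n-2i+1}=0\ \Longrightarrow\ (-1)^i\deg(\phi\bar\phi\,\ome^{n-2i})\geq\binom{n-i}{i}^{-1}\int_{Gr_i^V}\frac{|\phi(E)|^2}{\ome^i(E)}\,d\mu_{\ome^{n-i}}(E).$$
For $\ome=V_{\Lam,1}$ the right hand side is a fixed positive multiple of $\int|\phi(E)|^2dE$. For comparison, \cite{A3}, Theorem 2.1, contains a lower bound of a different form for a single lattice. Its constant depends on the congruence subgroup fixing $\phi$, and tends to zero as this subgroup shrinks.

Now take $i=1$, $n\geq2$, and subtract from an arbitrary real $\phi\in Val_1^\infty(V)$ the multiple of $\ome$ that makes it primitive. Theorem \ref{T:sharp} then gives
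\begin{equation}\label{E:logBM}
\frac{\deg(\phi\,\ome^{n-1})^2}{\deg(\ome^n)}\geq\frac{n-1}{n}\deg(\phi^2\ome^{n-2})+\frac1n\int_{Gr_1^V}\frac{\phi(\ell)^2}{\ome(\ell)}\,d\mu_{\ome^{n-1}}(\ell).
\end{equation}

\item Theorem \ref{T:known} is modeled on Kotrbat\'y's conjecture \cite{Kot} for valuations on convex sets, proved by Bernig, Kotrbat\'y, and Wannerer \cite{BKW}. In this analogy the elements of $\bc(V)$ correspond to zonoids, and (\ref{E:logBM}) corresponds to the local form \cite{KM} of the logarithmic Brunn--Minkowski inequality of B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ}. Van Handel \cite{vH} proved the local inequality for zonoids by a Bochner method and induction on the dimension. His theorem is the model for Theorem \ref{T:sharp}. Another proof is due to Wang \cite{Wang}, and the inequality for all symmetric bodies was announced in \cite{OAI}. We know of no earlier inequality of the form (\ref{E:main}) in degree $i\geq2$.

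Theorem \ref{T:criterion} is in the spirit of the description of the Alexandrov--Fenchel extremals by Shenfeld and van Handel \cite{SvH}. The hard Lefschetz theorem on the boundary of the ample cone was studied by de Cataldo and Migliorini \cite{dCM}. Kernels of products of nef classes in abstract Lefschetz modules were recently studied by Hu \cite{Hu}. We do not use these results.

\item The proof of Theorem \ref{T:sharp} goes as follows. Theorem \ref{T:known} and the descent lemma of Cattani, Kaplan, and Schmid provide a Hodge norm on the quotient of $Val^\infty(V)$ by the annihilator of $\Ome$. We prove an identity relating this norm to the Hodge norms on hyperplanes (Proposition \ref{P:identity}). By induction on the dimension, it bounds the Hodge norm from \emph{above} by an $L^2$-norm of the Crofton density. Poincar\'e duality turns the upper bound in the complementary degree into the lower bound (\ref{E:main}). The resulting two-sided estimate, Theorem \ref{T:norms}, holds for all valuations, primitive or not.

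For Theorem \ref{T:criterion} we use the classical passage from local Hodge--Riemann relations to the hard Lefschetz theorem, as in McMullen \cite{McM}; restriction to hyperplanes is also used in \cite{A3}. The additional point is that $\ome\in\bc(V)$ restricts to an element of $\cc(H)$ whenever $H\in S(\ome)$.

We do not treat elements $\ome_j$ which are not smooth or whose Crofton densities change sign. The constant in (\ref{E:main}) is optimal over the cone; we do not claim that it is optimal for each fixed tuple.
\end{paragraphlist}

\section{Background on valuations.}
\begin{paragraphlist}
\item On a subspace $E\subset V$ all constructions refer to the lattice $\Lam_E=\Lam\cap E$. The number $s(L,E)$ is the reciprocal of the index of $\Lam_L+\Lam_E$ in $\Lam$ if $L+E=V$, and is zero otherwise. If $F\subset E$ and $L+E=V$, then
\begin{equation}\label{E:chain}
s(L,F)=s(L,E)\,s_E(L\cap E,F),
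\end{equation}
where $s_E$ is computed inside $E$. This follows from the multiplicativity of the index and from $\Lam_E\cap(\Lam_L+\Lam_F)=\Lam_{L\cap E}+\Lam_F$.

If $H=\ker\xi$ for a linear functional with $\xi(\Lam)=\co$, then $s(H,E)=\max_{v\in\Lam_E}|\xi(v)|$.

\item We need three known facts about $Val^\infty(V)$.

(a) The sine transform $\hat\phi\mapsto\phi$ in (\ref{E:crofton}) is a $GL(\Lam)$-equivariant bijection between the spaces of locally constant functions (\cite{A1}, Proposition 8.3; \cite{A2}, Proposition 6.3).

(b) If $\phi$ and $\psi$ have complementary degrees, then (\cite{A2}, Lemma 11.1)
\begin{equation}\label{E:pairing}
\deg(\phi\psi)=\int\psi(L)\,d\mu_\phi(L).
\end{equation}

(c) Restriction to a hyperplane, and hence to any subspace $E$, is an algebra homomorphism $Val^\infty(V)\to Val^\infty(E)$ (\cite{A3}, Lemma 6.1).

By (a), a finite measure whose sine transform vanishes annihilates all locally constant functions. Hence $\mu_\phi$ is the only finite measure satisfying the integral formula in (\ref{E:crofton}).

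\begin{lemma}\label{L:formulas}
Let $\phi\in Val_i^\infty(V)$ and $\psi\in Val_j^\infty(V)$, where $i+j\leq n$.
\begin{enumerate}
\item If $\dim E\geq i$, then $\mu_{\phi|_E}$ is the image of the measure $s(L,E)\,d\mu_\phi(L)$ under the map $L\mapsto L\cap E$.
\item If $\dim E=i+j$, then $(\phi\psi)(E)=\int s(L,E)\,\psi(L\cap E)\,d\mu_\phi(L)$.
\item For every locally constant function $g$ on $Gr_{n-i-j}^V$,
$$\int g\,d\mu_{\phi\psi}=\int\Big(\int g\,d\mu_{\psi|_L}\Big)d\mu_\phi(L).$$
\end{enumerate}
In (1) and (2), the subspaces $L$ with $s(L,E)=0$ are omitted.
\end{lemma}
{\bf Proof.} Part (1) follows from (\ref{E:chain}) and the uniqueness of the measure. For (2), use (c), apply (\ref{E:pairing}) in $E$, and use (1). For (3), regard $g$ as a valuation. Both sides then equal $\deg(\phi\psi g)$ by (\ref{E:pairing}) and (c).\qed

\item Iterating part (2), we get for $\eta_1,\dots,\eta_r\in Val_1^\infty(V)$, $\phi\in Val_i^\infty(V)$, and $E\in Gr_{i+r}^V$
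\begin{equation}\label{E:iterate}
(\eta_1\cdots\eta_r\phi)(E)=\int J_E\cdot\phi(E\cap H_1\cap\dots\cap H_r)\,d\mu_{\eta_1}(H_1)\cdots d\mu_{\eta_r}(H_r),
\end{equation}
where $J_E=\prod_js(H_j,E\cap H_1\cap\dots\cap H_{j-1})$. The weight $J_E$ is positive if $E\cap H_1\cap\dots\cap H_r$ has dimension $i$, and is zero otherwise.

Let $r=n$ and $H_j=\ker\xi_j$ with $\xi_j(\Lam)=\co$. Computing the index of the image of $(\xi_1,\dots,\xi_n)\colon\Lam\to\co^n$ one coordinate at a time, we get
\begin{equation}\label{E:det}
J_V=|\det(\xi_1,\dots,\xi_n)|.
\end{equation}

\item Let $K\subset GL(\Lam)$ be an open subgroup. It has finitely many orbits on each Grassmannian. So the $K$-invariant valuations form a finite dimensional algebra, which satisfies Poincar\'e duality by (a) and (b). Any finite set of valuations lies in such an algebra.
\end{paragraphlist}

\section{The cone and its closure.}
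\begin{paragraphlist}
\item For a lattice $\Lam'$ put $\|v\|_{\Lam'}=\min\{|t|\mid v\in t\Lam'\}$. If $\|v\|_\Lam=1$, then $V_{\Lam',1}(\FF v)=\|v\|_{\Lam'}$.

For $H=\ker\xi$ with $\xi(\Lam)=\co$ and for $a\geq1$, let $y_{H,a}\in\cc(V)$ be the valuation of the lattice $\{v\in\pi^{-a}\Lam\mid\xi(v)\in\co\}$. Explicitly,
\begin{equation}\label{E:y}
y_{H,a}(\ell)=\max\{s(H,\ell),q^{-a}\}.
\end{equation}

\begin{lemma}\label{L:cone}
$\cc(V)=\{\ome\in Val_1^\infty(V)\mid\hat\ome>0\}$.
\end{lemma}
{\bf Proof.} The integral of $|\xi(v)|$ over the lattice dual to $\Lam'$ is homogeneous in $v$ and $GL(\Lam')$-invariant. Hence it is a positive multiple of $\|v\|_{\Lam'}$. Thus $V_{\Lam',1}$ is the sine transform of a positive measure with full support. By uniqueness, its locally constant density is strictly positive.

Conversely, let $\hat\ome>0$, and let $\ome$ be fixed by an open subgroup $K$. Consider the operators $T_af=\int f(H)\,y_{H,a}\,dH$ between the finite dimensional spaces of real $K$-invariant functions. By (\ref{E:y}) they converge to the sine transform, which is invertible. So for large $a$ the function $f=T_a^{-1}\ome$ exists and is positive. For fixed $a$ there are only finitely many different $y_{H,a}$. Hence $\ome=T_af\in\cc(V)$.\qed

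\item In particular, $\eta+t\ome\in\cc(V)$ whenever $\eta\in\bc(V)$, $\ome\in\cc(V)$, and $t>0$.

\begin{lemma}\label{L:positive}
A product of at most $n$ elements of $\bc(V)$ is a strictly positive function with non-negative Crofton density. If all factors lie in $\cc(V)$, the density is strictly positive.
\end{lemma}
{\bf Proof.} The function is positive by (\ref{E:iterate}), because the sets $S(\eta_j)$ are open and $J_E>0$ on a dense set. The density is non-negative by parts (1) and (3) of Lemma \ref{L:formulas}. For the last claim, write each factor as a positive multiple of $V_{\Lam,1}$ plus an element of $\bc(V)$. A power of $V_{\Lam,1}$ is positive and $GL(\Lam)$-invariant, so its density is a positive constant.\qed

\begin{lemma}\label{L:restrict}
Let $n\geq2$, let $\eta\in\bc(V)$, and let $H$ be a hyperplane. Then $\eta|_H\in\bc(H)$, and $H'\cap H\in S(\eta|_H)$ for every $H'\in S(\eta)$ different from $H$. If $H\in S(\eta)$, then $\eta|_H\in\cc(H)$.
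\end{lemma}
{\bf Proof.} By Lemma \ref{L:formulas}(1), the measure $\mu_{\eta|_H}$ is non-negative and gives positive mass to every neighborhood of $H'\cap H$. Its density is locally constant, which proves the first two claims. If $H\in S(\eta)$, then $S(\eta)$ is a neighborhood of $H$. So every hyperplane of $H$ equals $H'\cap H$ for some $H'\in S(\eta)$, and Lemma \ref{L:cone} applies.\qed
\end{paragraphlist}

\section{The Hodge norm.}\label{S:hodge}
\begin{paragraphlist}
\item Let $M=M_0\oplus\dots\oplus M_d$ be a commutative graded algebra, real or complexified. Let $\tau$ be a real linear functional on $M_d$, extended by zero to the other degrees. We say that $\ome\in M_1$ \emph{polarizes} $(M,\tau)$ if the pairing $\tau(xy)$ is non-degenerate and for all $j\leq d/2$:
\begin{itemize}
\item $\ome^{d-2j}\colon M_j\to M_{d-j}$ is an isomorphism;
\item $(-1)^j\tau(p\bar p\,\ome^{d-2j})>0$ for every non-zero $p\in P_j:=M_j\cap\ker\ome^{d-2j+1}$.
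\end{itemize}
The following is the Hodge--Tate case of the descent lemma; see also \cite{AHL}.

\begin{theorem}[\cite{CKS}, Lemma 1.16; \cite{Cat}, Theorem 3.2]\label{T:descent}
Let $M$ be finite dimensional and $d\geq1$. Let $\ome,\eta\in M_1$ be real. Assume that $\ome$ and all $\eta+t\ome$, $t>0$, polarize $(M,\tau)$. Then $\ome$ polarizes the algebra $M/\ker\eta$, of top degree $d-1$, with the functional $x\mapsto\tau(\eta x)$.
\end{theorem}

\item Let $\Ome$ be a product of $r\leq n$ elements of $\bc(V)$, and put $d=n-r$. Define
$$B=B(\Ome)=Val^\infty(V)/\{\phi\mid\phi\,\Ome=0\},\qquad\tau(\phi)=\deg(\phi\,\Ome).$$
The algebra $B$ has top degree $d$. We denote a valuation and its class in $B$ by the same letter.

\begin{proposition}\label{P:polar}
Every $\ome\in\cc(V)$ polarizes $(B,\tau)$.
\end{proposition}
{\bf Proof.} Let $K$ be an open subgroup fixing $\ome$ and the factors of $\Ome$. By Theorem \ref{T:known}, every $K$-invariant element of $\cc(V)$ polarizes the algebra of $K$-invariant valuations. Apply Theorem \ref{T:descent} to the factors of $\Ome$ one after another. At each step the quotient is again polarized by every $K$-invariant element of $\cc(V)$. The last quotient is the image $B^K$ of the $K$-invariant valuations in $B$. Finally, $B$ is the union of the $B^K$.\qed

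\item Fix $\ome\in\cc(V)$. Write $\ome^{(a)}=\ome^a/a!$ and $\ome^{(-1)}=0$. The algebra $B$ is the direct sum of the spaces $\ome^aP_j$ with $0\leq a\leq d-2j$. For $p\in P_j$, $e=d-2j$, and $0\leq a\leq e$, define linear operators $*$ and $\delta$ by
$$*(\ome^{(a)}p)=(-1)^j\ome^{(e-a)}p,\qquad\delta(\ome^{(a)}p)=(e-a+1)\,\ome^{(a-1)}p.$$
Then $*^2=1$ and $\delta x=*(\ome\cdot{*x})$. Both operators commute with complex conjugation and are self-adjoint for the pairing $\tau(xy)$. Directly from the definition,
\begin{equation}\label{E:sl2}
\delta(\ome x)-\ome\,\delta x=(d-2k)\,x\qquad\mbox{for }x\in B_k.
\end{equation}
The \emph{Hodge norm} is defined by $\|x\|^2=\tau(x\cdot{*\bar x})$. The spaces $\ome^aP_j$ are pairwise orthogonal, and
\begin{equation}\label{E:norm}
\|\ome^{(a)}p\|^2=\binom{e}{a}(-1)^j\tau(p\bar p\,\ome^{(e)}).
\end{equation}
So this is indeed a norm, and $*$ is an isometry. By the Cauchy--Schwarz inequality,
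\begin{equation}\label{E:CS}
|\tau(xy)|\leq\|x\|\,\|y\|.
\end{equation}
\end{paragraphlist}

\section{Restriction to hyperplanes.}
\begin{paragraphlist}
\item We keep the notation of Section \ref{S:hodge} and assume that $d\geq2$. By Lemma \ref{L:restrict}, the constructions of that section apply on every hyperplane $H$ to $\Ome|_H$ and $\ome|_H$. They give an algebra $B^H$ of top degree $d-1$ with a functional $\tau_H$. We use the same symbols $\ome,*,\delta,\|\cdot\|$ in $B^H$.

Restriction induces a homomorphism $\rho_H\colon B\to B^H$. By (\ref{E:pairing}),
\begin{equation}\label{E:local}
\tau(\ome x)=\int\tau_H(\rho_Hx)\,d\mu_\ome(H).
\end{equation}
All integrands over hyperplanes below are locally constant, because all the data are fixed by an open subgroup of $GL(\Lam)$.

\begin{lemma}\label{L:star}
For every hyperplane $H$ one has $*\circ\rho_H\circ*=\rho_H\circ\delta-\delta\circ\rho_H$.
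\end{lemma}
{\bf Proof.} Write $\rho=\rho_H$. Let $p\in P_j$ and $e=d-2j$. In $B^H$ we have $\rho p=\sum_c\ome^cw_c$, where $w_c$ is primitive of degree $j-c$. If $w_c\neq0$, then $\ome^{e-1+2c}w_c\neq0$. Since $\ome^{e+1}\rho p=0$, it follows that $w_c=0$ for $c\geq2$. Thus
$$\rho p=u+\ome v,$$
where $u,v$ are primitive of degrees $j,j-1$. Here $u=0$ if $e=0$, and $v=0$ if $j=0$.

Let $x=\ome^{(a)}p$ and $b=e-a$. Then $\rho x=\ome^{(a)}u+(a+1)\ome^{(a+1)}v$, and hence
\begin{align*}
\rho\,\delta x&=(b+1)\big(\ome^{(a-1)}u+a\,\ome^{(a)}v\big),\\
\delta\,\rho x&=b\,\ome^{(a-1)}u+(a+1)(b+1)\,\ome^{(a)}v,\\
*\rho(*x)&=(-1)^j*\big(\ome^{(b)}u+(b+1)\ome^{(b+1)}v\big)=\ome^{(a-1)}u-(b+1)\,\ome^{(a)}v.
\end{align*}
The third line is the difference of the first two.\qed

\item The next identity plays the role of a Bochner formula.

\begin{proposition}\label{P:identity}
For every $x\in B_k$,
$$(d-2k)\|x\|^2=\int\Big(\|\rho_Hx\|^2-\|\rho_H(*x)\|^2\Big)\,d\mu_\ome(H).$$
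\end{proposition}
{\bf Proof.} Put $z=*\bar x$ and $\rho=\rho_H$. By Lemma \ref{L:star},
\begin{align*}
\|\rho x\|^2&=\tau_H\big(\rho x\cdot{*\rho(*z)}\big)=\tau_H\big(\rho x\cdot(\rho\delta z-\delta\rho z)\big),\\
\|\rho(*x)\|^2&=\tau_H\big({*\rho(*x)}\cdot\rho z\big)=\tau_H\big((\rho\delta x-\delta\rho x)\cdot\rho z\big).
\end{align*}
Since $\delta$ is self-adjoint on $B^H$, the difference equals $\tau_H\big(\rho(x\cdot\delta z-\delta x\cdot z)\big)$. By (\ref{E:local}) and (\ref{E:sl2}), its integral is
$$\tau(\ome x\cdot\delta z)-\tau(\ome\,\delta x\cdot z)=\tau\big((\delta(\ome x)-\ome\,\delta x)\cdot z\big)=(d-2k)\|x\|^2.$$
\qed
\end{paragraphlist}

\section{Comparison of three norms.}
\begin{paragraphlist}
\item Let $\ome,\Ome,d$ be as in Section \ref{S:hodge}, with $d\geq1$. Put $\sigma_k=\mu_{\ome^{(k)}}$. By Lemma \ref{L:positive}, this measure has a strictly positive density. So for $\phi\in Val_k^\infty(V)$, $0\leq k\leq d$, we can write $\mu_\phi=f_\phi\,\sigma_k$ with $f_\phi$ locally constant. Define
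\begin{align*}
\|\phi\|_+^2&=\int_{Gr_{n-k}^V}|f_\phi(L)|^2\,(\ome^{(d-k)}\Ome)(L)\,d\sigma_k(L),\\
\|\phi\|_-^2&=\int_{Gr_{k+r}^V}\frac{|(\phi\,\Ome)(E)|^2}{(\ome^{(k)}\Ome)(E)}\,d\sigma_{d-k}(E).
\end{align*}
The second expression depends only on the class of $\phi$ in $B$. By (\ref{E:pairing}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{E:dual}
|\tau(\phi\chi)|\leq\|\phi\|_-\|\chi\|_+\qquad\mbox{for }\chi\in Val_{d-k}^\infty(V).
\end{equation}

\begin{theorem}\label{T:norms}
For all $0\leq k\leq d$ and all $\phi\in Val_k^\infty(V)$,
$$\|\phi\|_-\leq\|\phi\|\leq\|\phi\|_+.$$
\end{theorem}
{\bf Proof.} We first prove the upper bound, by induction on $d$. Write $f=f_\phi$. For $k=0$ it is an equality. For $k=d$ we have $\|\phi\|^2=|\tau(\phi)|^2/\tau(\ome^{(d)})$, and the bound is the Cauchy--Schwarz inequality for the measure $\Ome(L)\,d\sigma_d(L)$. This settles $d=1$. So assume that $1\leq k\leq d-1$.

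\underline{Step 1.} For a hyperplane $H$, let $\sigma_j^H$ be the measure associated with $\ome^{(j)}|_H$. Apply Lemma \ref{L:formulas}(3) to $\ome\cdot\ome^{(k-1)}=k\,\ome^{(k)}$. We get, for locally constant $g$,
\begin{equation}\label{E:disint}
k\int_{Gr_{n-k}^V}g\,d\sigma_k=\int\Big(\int_{Gr_{n-k}^H}g\,d\sigma_{k-1}^H\Big)d\mu_\ome(H).
\end{equation}
Define $\psi_H\in Val_{k-1}^\infty(H)$ by $\mu_{\psi_H}=f\,\sigma_{k-1}^H$, where $f$ is restricted to the subspaces contained in $H$. Take $g(L)=f(L)\,(\Ome\cdot{*\bar\phi})(L)$ in (\ref{E:disint}). By (\ref{E:pairing}) in $V$ and in $H$,
$$k\|\phi\|^2=\int\tau_H\big(\psi_H\cdot\rho_H(*\bar\phi)\big)\,d\mu_\ome(H).$$
By (\ref{E:CS}) it follows that
$$2k\|\phi\|^2\leq\int\Big(\|\psi_H\|^2+\|\rho_H(*\phi)\|^2\Big)d\mu_\ome(H).$$
Add the identity of Proposition \ref{P:identity}. The terms containing $*\phi$ cancel, and the induction hypothesis gives
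\begin{equation}\label{E:step}
d\,\|\phi\|^2\leq\int\Big(\|\psi_H\|_+^2+\big\|\phi|_H\big\|_+^2\Big)d\mu_\ome(H).
\end{equation}

\underline{Step 2.} Take $g(L)=|f(L)|^2(\ome^{(d-k)}\Ome)(L)$ in (\ref{E:disint}). Since $(d-1)-(k-1)=d-k$, we obtain
$$\int\|\psi_H\|_+^2\,d\mu_\ome(H)=k\,\|\phi\|_+^2.$$

\underline{Step 3.} By Lemma \ref{L:formulas}(1), the measures $\mu_{\phi|_H}$ and $\sigma_k^H$ are the images of $f\,s(\cdot,H)\,\sigma_k$ and of $s(\cdot,H)\,\sigma_k$ under the same map $L\mapsto L\cap H$. Hence $f_{\phi|_H}$ is a conditional expectation of $f$. Put $\theta=\ome^{(d-k-1)}\Ome$, which is a positive function. By Jensen's inequality,
$$\big\|\phi|_H\big\|_+^2\leq\int|f(L)|^2\,\theta(L\cap H)\,s(L,H)\,d\sigma_k(L).$$
By Lemma \ref{L:formulas}(2),
$$\int\theta(L\cap H)\,s(L,H)\,d\mu_\ome(H)=(\ome\theta)(L)=(d-k)\,(\ome^{(d-k)}\Ome)(L).$$
Therefore
$$\int\big\|\phi|_H\big\|_+^2\,d\mu_\ome(H)\leq(d-k)\,\|\phi\|_+^2.$$
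Thus the right hand side of (\ref{E:step}) is at most $d\,\|\phi\|_+^2$. The upper bound is proved.

\underline{Step 4.} For the lower bound, define $\chi\in Val_{d-k}^\infty(V)$ by
$$f_\chi(E)=\frac{\overline{(\phi\,\Ome)(E)}}{(\ome^{(k)}\Ome)(E)}.$$
Then $\tau(\phi\chi)=\|\phi\|_-^2=\|\chi\|_+^2$. By (\ref{E:CS}) and the upper bound for $\chi$,
$$\|\phi\|_-^2\leq\|\phi\|\,\|\chi\|\leq\|\phi\|\,\|\phi\|_-.$$
\qed

\item\label{i:open} Let $d=2i+m$, and let $\phi$ be primitive of degree $i$. By (\ref{E:norm}), $\|\phi\|^2=(-1)^i\tau(\phi\bar\phi\,\ome^m)/m!$. Also, $\|\phi\|_-^2$ equals $i!/(i+m)!$ times the integral in (\ref{E:main}) with $\ome_0=\ome$. Hence Theorem \ref{T:norms} proves (\ref{E:main}) whenever $\ome_0\in\cc(V)$.
\end{paragraphlist}

\section{The kernel of a product.}
\begin{paragraphlist}
\item The next result shows, in particular, that repeating a factor does not enlarge the kernel within the stated range of degrees.

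\begin{proposition}\label{P:kernel}
Let $2i+r\leq n$, let $\ome_1,\dots,\ome_r\in\bc(V)$, and let $\phi\in Val_i^\infty(V)$. Then $\phi\,\ome_1\cdots\ome_r=0$ if and only if $\phi$ vanishes on $U=U_i(\ome_1)\cap\dots\cap U_i(\ome_r)$.
\end{proposition}
{\bf Proof.} The `if' part follows from (\ref{E:iterate}). For $i=0$ the converse follows from Lemma \ref{L:positive}, so let $i\geq1$. Extra factors $V_{\Lam,1}$ do not change $U$. We may therefore assume that $n=2i+r$, and argue by induction on $r$. The case $r=0$ is trivial.

Let $r\geq1$, put $\Ome'=\ome_2\cdots\ome_r$, and assume that $\phi\,\ome_1\Ome'=0$. Let $H\in S(\ome_1)$. The algebra $B(\Ome'|_H)$ has top degree $2i$. By Lemma \ref{L:restrict} and Proposition \ref{P:polar} it is polarized by $\ome_1|_H$, and $\phi|_H$ is primitive in it. Hence
$$(-1)^i(\phi\bar\phi\,\Ome')(H)\geq0,$$
with equality only if $(\phi\,\Ome')|_H=0$. The integral of this locally constant function with respect to $\mu_{\ome_1}$ is $(-1)^i\deg(\phi\bar\phi\,\ome_1\Ome')=0$. So $(\phi\,\Ome')|_H=0$ for every $H\in S(\ome_1)$.

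Now let $E\in U$, and choose $H\in S(\ome_1)$ containing $E$. The hyperplanes containing $E$ form a projective space of positive dimension, which has no isolated points. Since $S(\ome_j)$ is open, for each $j\geq2$ there is $H_j\in S(\ome_j)$ with $E\subset H_j$ and $H_j\neq H$. By Lemma \ref{L:restrict}, $E\in U_i(\ome_j|_H)$. The induction hypothesis in $H$ gives $\phi(E)=0$.\qed
\end{paragraphlist}

\section{Proof of the inequality on the closed cone.}\label{S:closed}
\begin{paragraphlist}
\item Let $\phi,\ome_0,\dots,\ome_r$ be as in Theorem \ref{T:sharp}. Put $\eta=V_{\Lam,1}$ and $\ome_t=\ome_0+t\eta$. Choose an open subgroup $K\subset GL(\Lam)$ fixing all these valuations. In this section we work in the finite dimensional algebra $M=B(\Ome)^K$, of top degree $d=2i+m$. Let
$$N=\{\chi\in M_{i-1}\mid\ome_0\chi=0\}.$$
By Proposition \ref{P:kernel},
\begin{equation}\label{E:N}
N=M_{i-1}\cap\ker\ome_0^c\qquad\mbox{for }1\leq c\leq m+2,
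\end{equation}
and $N=0$ if (\ref{E:support}) holds.

The next lemma uses a comparison of signs familiar from Hodge-theoretic proofs of the decomposition theorem; cf. \cite{dCM,AHL}.

\begin{lemma}\label{L:nondeg}
The Hermitian form $\tau(\chi\bar\chi'\eta^{m+2})$ is non-degenerate on $N$.
\end{lemma}
{\bf Proof.} Let $\chi\in N$ be orthogonal to $N$. By Poincar\'e duality, $\chi\eta^{m+2}\in\ome_0M_{d-i}$. By the hard Lefschetz property of $\eta$ in $B(\Ome\ome_0)^K$, there is $\beta\in M_{i-1}$ with $\chi\eta^{m+2}=\ome_0\beta\eta^{m+1}$.

Put $\gamma=\eta\chi-\ome_0\beta$. Then $\gamma\eta^{m+1}=0$ and $\ome_0\gamma=-\ome_0^2\beta$. Thus, with respect to $\eta$, the element $\gamma$ is primitive of degree $i$ in $B(\Ome)$, and $\beta$ is primitive of degree $i-1$ in $B(\Ome\ome_0^2)$. Moreover,
$$\tau(\gamma\bar\gamma\,\eta^m)=-\tau(\gamma\,\ome_0\bar\beta\,\eta^m)=\tau(\ome_0^2\beta\bar\beta\,\eta^m).$$
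By Proposition \ref{P:polar} the two ends have opposite weak signs. So both vanish, and $\gamma=0$, $\ome_0^2\beta=0$. By (\ref{E:N}), $\ome_0\beta=0$. Hence $\eta\chi=0$, and $\chi=0$ by the hard Lefschetz property.\qed

\item We may assume that
\begin{equation}\label{E:orth}
\tau(\phi\bar\chi\,\eta^{m+1})=0\qquad\mbox{for all }\chi\in N.
\end{equation}
For $m=0$ this is empty, since $N=0$. For $m\geq1$, Lemma \ref{L:nondeg} allows us to achieve it by replacing $\phi$ with $\phi-\eta\chi_0$ for some $\chi_0\in N$. Since $\ome_0\chi_0=0$, this changes neither the hypothesis on $\phi$ nor the left hand side of (\ref{E:main}).

It does not change the right hand side either. Indeed, let $H\in S(\ome_0)$. Then $\ome_0|_H$ polarizes $B(\Ome|_H)$, and so it is injective in degree $i-1$. Hence $(\chi_0\Ome)|_H=0$. By Lemma \ref{L:formulas}(3), the measure $\mu_{\ome_0^{i+m}}$ is concentrated on subspaces of such hyperplanes $H$.

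\item Consider the Hermitian forms $h_t(\chi,\chi')=\tau(\chi\bar\chi'\ome_t^{m+2})$ on $M_{i-1}$. By Lemma \ref{L:nondeg}, $M_{i-1}=N\oplus N'$, where $N'$ is the orthogonal complement of $N$ for the form of that lemma. Since $\ome_t\chi=t\eta\chi$ for $\chi\in N$, the two summands are orthogonal for every $h_t$. By (\ref{E:N}) the radical of $h_0$ is $N$, so $h_0$ is non-degenerate on $N'$.

Hence for small $t\geq0$ there is a unique $\chi_t\in N'$ such that
$$h_t(\chi_t,\chi)=\tau(\phi\bar\chi\,\ome_t^{m+1})\qquad\mbox{for all }\chi\in N'.$$
It depends continuously on $t$, and it tends to $0$ as $t\to0$ because $\phi\,\ome_0^{m+1}=0$ in $M$. For $\chi\in N$ both sides of this equation vanish, by (\ref{E:orth}). So $\phi_t=\phi-\ome_t\chi_t$ satisfies $\phi_t\,\ome_t^{m+1}=0$ in $M$.

For $t>0$ we have $\ome_t\in\cc(V)$, and (\ref{E:main}) has already been proved for $\phi_t$ and $\ome_t$. Let $t\to0$. All functions involved vary continuously in finite dimensional spaces, and the limiting denominator is positive by Lemma \ref{L:positive}. This proves (\ref{E:main}).
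\end{paragraphlist}

\section{Optimality of the constant.}
\begin{paragraphlist}
\item Choose a basis of $\Lam$, and let $H_1,\dots,H_n$ be the coordinate hyperplanes. Put $y_j=y_{H_j,a}$ as in (\ref{E:y}). All limits in this section are taken as $a\to\infty$.

For $g\in Val_{n-1}^\infty(V)$, formulas (\ref{E:pairing}) and (\ref{E:y}) give
$$\int g\,d\mu_{y_j}=\int y_j\,d\mu_g\longrightarrow g(H_j).$$
So the positive measures $\mu_{y_j}$ converge weakly to the unit mass at $H_j$. By (\ref{E:iterate}) and (\ref{E:det}), $\deg(y_{j_1}\cdots y_{j_n})$ tends to $1$ if the indices are distinct, and to $0$ otherwise.

\item Let $d=2i+m$. Take $\ome_0=\ome=y_1+\dots+y_d$ and $\ome_j=y_{d+j}$ for $1\leq j\leq r$. All these elements lie in $\cc(V)$.

Let $\psi=\sum_\alpha c_\alpha y^\alpha$ be a homogeneous polynomial of degree $k$ in $y_1,\dots,y_d$, with $|c_\alpha|\leq C/\alpha!$. The monomials have positive Crofton densities and $\ome^{(k)}=\sum_\alpha y^\alpha/\alpha!$, so $|f_\psi|\leq C$. Therefore
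$$\|\psi\|_+^2\leq C\sum_\alpha|c_\alpha|\,\tau(y^\alpha\ome^{(d-k)}).$$
Here $\tau(y^\alpha\ome^{(d-k)})$ tends to $1$ if $y^\alpha$ is square-free, and to $0$ otherwise.

We apply this to
$$\phi=(y_1-y_2)(y_3-y_4)\cdots(y_{2i-1}-y_{2i}),\qquad\chi=\phi\,y_{2i+1}\cdots y_d.$$
With $C=1$ we obtain
$$\limsup\|\phi\|_+^2\leq2^i,\qquad\limsup\|\chi\|_+^2\leq2^i.$$
Moreover, $\tau(\phi\chi)\to(-2)^i$. By (\ref{E:dual}), $\liminf\|\phi\|_-\geq2^{i/2}$.

A square-free monomial of degree $d-i+1$ contains both $y_{2j-1}$ and $y_{2j}$ for some $j\leq i$. The polynomial $\phi\,\ome^{m+1}$ changes sign when these two variables are exchanged. Hence it contains no square-free monomial, and $\|\phi\,\ome^{m+1}\|\leq\|\phi\,\ome^{m+1}\|_+\to0$.

\item In $B(\Ome)$ write $\phi=p+\phi'$, where $p\in P_i$ and $\phi'\in\ome B_{i-1}$. By (\ref{E:norm}), $\|\phi'\|$ is at most $\|\phi\,\ome^{m+1}\|$ times a constant depending only on $i$ and $m$. So $\|\phi'\|\to0$. By Theorem \ref{T:norms},
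$$\|p\|\leq\|\phi\|\leq\|\phi\|_+,\qquad\|p\|_-\geq\|\phi\|_--\|\phi'\|.$$
Thus $\limsup\|p\|\leq2^{i/2}\leq\liminf\|p\|_-$. So the ratio of the two sides of (\ref{E:main}) for $p$ tends to $1$. This completes the proof of Theorem \ref{T:sharp}.
\end{paragraphlist}

\section{Proof of the criterion.}
\begin{paragraphlist}
\item We prove Theorem \ref{T:criterion}. The description of the kernel in part (1) is Proposition \ref{P:kernel}. Since $\bigcap_{j\geq1}U_i(\ome_j)$ is compact and open, the kernel is zero exactly when this set is all of $Gr_i^V$. In that case the map is bijective, because for every open subgroup $K$ fixing $\Ome$ the spaces of $K$-invariants in degrees $i$ and $n-i$ have the same finite dimension.

\item Assume (\ref{E:support}). Then $Q\geq0$ on $P$ by Theorem \ref{T:sharp}. Let $\phi\in P$, and take $M$ as in Section \ref{S:closed}, with $m=0$. By (\ref{E:N}), the map $\ome_0^2\colon M_{i-1}\to M_{i+1}$ is injective, hence bijective. So
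$$M_i=(M_i\cap\ker\ome_0)\oplus\ome_0M_{i-1},$$
and this sum is orthogonal for $Q$. By Poincar\'e duality, $Q$ is non-degenerate on the first summand. Being non-negative there, it is positive definite. Thus $Q(\phi)=0$ if and only if $\phi\,\Ome=0$.

\item Assume that (\ref{E:support}) fails. Then $i\geq2$, and
$$O=\big(U_{i-1}(\ome_1)\cap\dots\cap U_{i-1}(\ome_r)\big)\setminus U_{i-1}(\ome_0)$$
is a non-empty compact open set. Let $K_a\subset GL(\Lam)$ be the subgroup of elements congruent to $1$ modulo $\pi^a$. Its orbits on $Gr_j^V$ have equal measure, and their number is a constant times $q^{aj(n-j)}$.

Put $\eta=V_{\Lam,1}$. For large $a$, the map $\chi\mapsto\chi\,\Ome\,\eta^3$ sends the $K_a$-invariant functions supported in $O$ to $K_a$-invariant valuations of degree $n-i+2$. The dimensions of these two spaces are of order $q^{a(i-1)(n-i+1)}$ and $q^{a(i-2)(n-i+2)}$. Since
$$(i-1)(n-i+1)-(i-2)(n-i+2)=n-2i+3>0,$$
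there is a non-zero $\chi$ supported in $O$ with $\chi\,\Ome\,\eta^3=0$.

By Proposition \ref{P:kernel}, $\chi\,\Ome\neq0$ and $\chi\,\ome_0=0$. Thus $\chi$ is a non-zero primitive element of degree $i-1$ in $B(\Ome)$ with respect to $\eta$. The valuation $\phi=\eta\chi$ lies in $P$, and by Proposition \ref{P:polar}
$$Q(\phi)=(-1)^i\deg(\chi\bar\chi\,\eta^2\Ome)<0.$$
This proves part (2).

\item The kernel of $\Ome$ is contained in $P$. So by parts (1) and (2), $Q$ is positive definite on $P$ if and only if (\ref{E:support}) holds and $U_i(\ome_j)=Gr_i^V$ for all $j\geq1$. The latter condition implies that $U_{i-1}(\ome_j)=Gr_{i-1}^V$ for all $j\geq1$. Then (\ref{E:support}) reduces to $U_{i-1}(\ome_0)=Gr_{i-1}^V$. This proves part (3).\qed
\end{paragraphlist}

\end{document}
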